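# The Schur Index of the $SU(4)_{14}$ SCFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathbb Z_3$-twisted $D_4$ theory contains a rank-1 $\mathcal N=2$ SCFT whose manifest $SU(2)^2$ flavour symmetry is enhanced to $SU(4)_{14}$. We prove that, to all orders, its class-$\mathcal S$ Schur index is the character of an explicit sum of irreducible $\widehat{\mathfrak{sl}}_4$ modules of level $-7$. The multiplicities are characters of the $W_4$ algebra at $c=-77$. We also show that this character is the only $SU(4)$-symmetric extension of the index with its poles and spectral-flow behaviour.

## 1. Introduction

Many 4D $\mathcal N=2$ SCFTs of class $\mathcal S$ have more flavour symmetry than their punctures display. The enhancement is usually detected by expanding the superconformal index far enough to count the currents. This is how Chacaltana, Distler and Trimm [1] found that the fixture $([5,3],A_1,A_1)$, in the $(1,\omega,\omega^2)$ sector of the $D_4$ theory, is a new rank-1 SCFT with symmetry $SU(4)_{14}$. They wrote its Hall-Littlewood index as a sum over $G_2$ weights and organized the first few orders into $SU(4)$ representations.

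The theory now has a place in the rank-1 classification [2], and constructions from five dimensions [3], six dimensions [4] and S-folds [5]. Formulas with manifest $SU(4)$ were proposed for its Hall-Littlewood index and Higgs branch in [3,6]. Its chiral algebra, in the sense of [7], was given a free-field realization in [8]. Exact Schur indices are known for several other rank-1 theories [9,10,11]. For this one, we know of no all-orders formula for the Schur index in which $SU(4)$ is visible.

Here we give such a formula, (2.5), and prove that it equals the class-$\mathcal S$ index. Its highest weights are suggested by the triple edge in the magnetic quiver of [6]. Its multiplicities are the characters appearing in the algebras of Feigin and Tipunin [12], which were applied to Argyres-Douglas indices in [13]. The proof occupies §§3–6. In §7 we treat the $SU(4)$ fugacity that class $\mathcal S$ does not see.

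Throughout, $0<q<1$ and $(z)=\prod_{n\ge0}(1-q^nz)$. A $\pm$ in an argument means a product over both signs. We set

$$
\vartheta(z)=(z^{1/2}-z^{-1/2})(qz^{\pm1}),\qquad \vartheta_4(z)=(q^{1/2}z^{\pm1}),\qquad \Theta(z)=\vartheta_4(z)\vartheta_4(z^3),
$$

$$
\langle n\rangle=q^{-n/2}-q^{n/2},\qquad \{n\}=q^{-n/2}+q^{n/2},\qquad g(n)=n/\langle n\rangle .
$$

## 2. Global symmetry and the superconformal index

### 2.1 The fixture

Our physical input is the standard class-$\mathcal S$ formula for the Schur index [14,1,15]:

$$
\mathcal I(a,b)=K(a)K(b)\frac{K_{[5,3]}}{K_{[7,1]}}\sum_{k_1,k_2\ge1}\chi^{G_2}(a)\,\chi^{G_2}(b)\,\frac{\chi^{D_4}(q^2,q,q,1)}{\chi^{D_4}(q^3,q^2,q,1)} . \tag{2.1}
$$

The $G_2$ Dynkin labels are $(k_1-1,k_2-1)$, with $(1,0)=\mathbf 7$. The $D_4$ label is $k_1-1$ on the central node and $k_2-1$ on the three outer nodes. The prefactors are

$$
K(a)^{-1}=(q)(q^2)(qa^{\pm2})(q^{3/2}a^{\pm1})(q^{3/2}a^{\pm3}),
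$$

$$
K_{[5,3]}^{-1}=(q^2)^3(q^3)(q^4)^2,\qquad K_{[7,1]}^{-1}=(q^2)(q^4)^2(q^6).
$$

### 2.2 Affine characters

Let $P$ be the weight lattice of $\mathfrak{sl}_4$, with $\alpha^2=2$ for roots, so that $\rho^2=5$. Let $x=(x_1,\dots,x_4)$ with $\prod x_i=1$. Write $\Delta_\lambda=\sum_w\epsilon(w)x^{w\lambda}$, and let $m_\nu(\mu)$ be the multiplicity of $\mu$ in the irreducible representation $\nu$.

Flavour central charge 14 corresponds to affine level $-7$. The irreducible module of this level with highest weight $3\nu$ has character

$$
\operatorname{ch}L(3\nu)=\frac{1}{(q)^3\prod_\alpha(qx^\alpha)}\sum_{\mu\in P}m_\nu(\mu)\,q^{-\frac32\mu^2-(\mu,\rho)}\,\frac{\Delta_{3\mu+\rho}}{\Delta_\rho}, \tag{2.2}
$$

where the product is over all roots. This follows from two published results.

- The Kazhdan-Lusztig equivalence [16,17] identifies finite-length, $SL_N[[t]]$-integrable modules of level $-N-p$ with finite-dimensional modules of Lusztig's quantum group at $e^{\pi i/p}$. It matches Weyl modules with Weyl modules and irreducibles with irreducibles. In type $A$ it holds for every positive integer $p$.
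- By the quantum Frobenius map [18], the irreducible quantum module of highest weight $3\nu$, at $p=3$, has character $\sum_\mu m_\nu(\mu)x^{3\mu}=\sum_\mu m_\nu(\mu)\Delta_{3\mu+\rho}/\Delta_\rho$.

To obtain (2.2), replace each Weyl character by that of the affine Weyl module, whose Sugawara weight is $-(\lambda,\lambda+2\rho)/6$.

The second ingredient is

$$
\operatorname{ch}M_\nu=\frac{q^{\frac32\nu^2+2(\nu,\rho)}}{(q)^3}\prod_{\alpha>0}\bigl(1-q^{(\nu+\rho,\alpha)}\bigr)=\frac{q^{\frac32\nu^2+3(\nu,\rho)}\,\chi_\nu(q^\rho)}{(q^2)(q^3)(q^4)} . \tag{2.3}
$$

This is the character of the principal Drinfeld-Sokolov reduction of a Weyl module at shifted level $1/3$, a $W_4$ module with $c=-77$ [12]. The last form shows that its coefficients are non-negative integers. Define

$$
\mathcal Z(x)=\sum_{\nu\ \text{dominant}}\operatorname{ch}L(3\nu)\,\operatorname{ch}M_\nu . \tag{2.4}
$$

The term $\nu$ begins at order $q^{(\nu,\rho)}$, so this is a well-defined series.

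### 2.3 The enhancement to all orders

Our main result is the identity

$$
\boxed{\ \mathcal I(a,b)=\mathcal Z(a,\,b,\,b^{-1},\,a^{-1}).\ } \tag{2.5}
$$

Thus the entire Schur index is the character of the $\widehat{\mathfrak{sl}}_4$ module $\bigoplus_\nu L(3\nu)\otimes M_\nu$. In particular, every coefficient is the character of an actual $SU(4)$ representation, not merely a virtual one. The expansion begins

$$
\mathcal Z=1+\mathbf{15}\,q+(\mathbf{20''}+\overline{\mathbf{20''}})\,q^{3/2}+(\mathbf{84}+\mathbf{50}+\mathbf{20'}+2\cdot\mathbf{15}+2\cdot\mathbf 1)\,q^2+\dots
$$

The three fundamental weights give the generators of dimensions $20,50,20$ found in [1]. The first negative terms of (2.2), for $\nu=\omega_1,\omega_3$, give the two 20-dimensional relations found there. The Sugawara central charge is $35$, and $35-77=-42=-(n_h+2n_v)$ for $(n_h,n_v)=(20,11)$.

## 3. Two lattice sums

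### 3.1 The $G_2$ sum

Write $G_2$ weights as integer triples $n=(n_0,n_1,n_2)$ with zero sum, and put $m_j=n_{j+1}-n_{j+2}$, with indices mod 3. The Weyl group acts by permutations and an overall sign. The highest weight plus the Weyl vector is $n=(k_2,\,k_1+k_2,\,-k_1-2k_2)$.

At an $A_1$ puncture, the weight $n$ has fugacity $a^{m_0}q^{n_0/2}$. The Weyl numerator is therefore

$$
A_n(a)=\sum_j(a^{m_j}-a^{-m_j})\langle n_j\rangle .
$$

The shifted $D_4$ weight is $(|n_2|,n_1,n_0,0)$. In its Weyl determinant, a fugacity $q^k$ gives a row that is a polynomial of degree $k$ in $u_j=\langle n_j\rangle^2$. The repeated fugacity $q$ gives the row $n_j\langle2n_j\rangle$. Expanding along the column of the zero entry, we find that the ratio of characters in (2.1) is a constant multiple of

$$
f(n)=-\sum_j\frac{g(n_j)\{n_j\}}{\prod_{k\ne j}(u_j-u_k)}=-\frac{\sum_j m_j\langle2n_j\rangle}{\prod_j\langle n_j\rangle\langle m_j\rangle}. \tag{3.1}
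$$

The second form uses $u_1-u_2=-\langle n_0\rangle\langle m_0\rangle$, $\{n_0\}\langle m_0\rangle=\langle2n_1\rangle-\langle2n_2\rangle$ and their cyclic images. The first form is a divided difference, so $f$ extends smoothly and Weyl-invariantly to the walls.

The constant is fixed by

$$
f(1,2,-3)=\frac{q^5(1-q)^2}{(1-q^3)(1-q^4)(1-q^5)}=q^5(q)^2\frac{K_{[5,3]}}{K_{[7,1]}} .
$$

We also have $A_{(1,2,-3)}(a)/K(a)=q^{-3/2}(q)^2\vartheta(a^2)\Theta(a)$. Hence

$$
\mathcal I=\frac{\Psi(a,b)}{(q)^6\,\vartheta(a^2)\vartheta(b^2)\Theta(a)\Theta(b)},\qquad \Psi=q^{-2}\sum_{k_1,k_2\ge1}f(n)A_n(a)A_n(b). \tag{3.2}
$$

### 3.2 The $SU(4)$ sum

From (2.2) and (2.3), $\mathcal Z=N(x)\big/\bigl((q)^6\prod_{i<j}\vartheta(x_i/x_j)\bigr)$, where

$$
N(x)=\sum_w\epsilon(w)\,x^{w\rho}\,S(x^3q^{-w\rho}),\qquad S(X)=\sum_{\mu\in P}q^{-\frac32\mu^2}F(\mu)X^\mu . \tag{3.3}
$$

Here $F(\mu)=(q)^3\sum_\nu m_\nu(\mu)\operatorname{ch}M_\nu$ is Weyl invariant. Kostant's multiplicity formula and the Weyl denominator formula give

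$$
F(\mu)=q^{-10/3}\sum_{w,\beta}\epsilon(w)\,\mathfrak p(\beta)\,q^{(3\mu+\xi)^2/6},\qquad \xi=3(\rho+\beta)-w\rho, \tag{3.4}
$$

where $\mathfrak p$ is Kostant's partition function.

Write $N(a,b)=N(a,b,b^{-1},a^{-1})$. Then (2.5) is equivalent to the vanishing of

$$
D=N(a,b)-\Omega\,\Psi,\qquad \Omega=\frac{\vartheta(ab)^2\vartheta(a/b)^2}{\Theta(a)\Theta(b)} . \tag{3.5}
$$

The function $D$ is symmetric under $a\leftrightarrow b$. It is *odd* in each variable, meaning that it changes sign under inversion.

### 3.3 Analytic continuation

We use a version of the familiar summation of lattice series over cones [19]. Call a formal Laurent series *summable* if, on every bounded domain of $\log|z|$, it converges after multiplication by some nonzero Laurent polynomial. Dividing by that polynomial defines its sum, a meromorphic function on the torus. Summation is linear, and it commutes with rescalings and with multiplication by monomials.

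Call a series *null* if a nonzero Laurent polynomial annihilates it. Null series have sum zero, and finite sums of them are null. For example, a series is null if its coefficients form geometric progressions with a common ratio along one lattice direction.

Splitting the lattice into the faces of the Weyl chambers, our series become finite sums of series of the form

$$
\sum_{k_i\ge1}\prod_iZ_i^{k_i}\sum_e c_e(k)\,q^{e\cdot k}.
$$

Here $e$ runs over a translate of $\mathbb N^r$. The $c_e$ are polynomials in $k$ of bounded degree, growing at most polynomially with $e$. Doing the geometric sums shows that such a series is summable, with poles only at $Z_iq^{e_i}=1$. The poles are simple if the $c_e$ do not depend on $k$.

For dominant $\mu$, (3.4) expands the coefficient of $S$ in exponentials $q^{(\mu,\xi)}$, where $\xi-2\rho$ is a sum of positive roots. So $N(x)$ has at most simple poles, and these lie on

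$$
x_i^{\pm3}q^{e}=1\quad(e=\tfrac32,\tfrac52,\dots),\qquad (x_ix_j)^3q^n=1\quad(n=2,3,\dots). \tag{3.6}
$$

In $\Psi$, the monomials along the two edges of the chamber are $a^{\pm m_i}b^{\pm m_j}$, with $m=(2,-1,-1)$ or $(3,-3,0)$. Thus a polar divisor $b=\text{const}$ must have $b^3>0$. Further, (3.1) gives $|f|\le Ck_1q^{2k_1+3k_2}$, which has two consequences.

First, $\Psi$ converges in the region

$$
\mathcal U:\qquad |a|^{\pm1},\,|b|^{\pm1}<q^{-1/2},\qquad |ab|^{\pm1},\,|a/b|^{\pm1}<q^{-2/3}.
$$

The poles of $\Omega$ in $\mathcal U$, at $a^3=q^{\pm1/2}$ and $b^3=q^{\pm1/2}$, are zeros of every $A_n(a)A_n(b)$. Together with (3.6), this shows that **$D$ is holomorphic in $\mathcal U$.**

Second, take $|a|=1$. The terms $j=0,1$ of $A_n(b)$ contribute $O(k_1q^{(|m_j|+k_1)/2})$ to the coefficient of $b^{\pm m_j}$ in $\Psi$. The term $j=2$ is smaller by a further factor $q^{k_2}$. The coefficient of $b^m$ is therefore $O(q^{|m|/2})$, and $\Psi$ has at most simple poles on $|b|=q^{1/2}$.

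Combining this with (3.6) and the poles of $\Omega$, we obtain, with $\omega=e^{2\pi i/3}$:

$$
\text{the only possible poles }b=\text{const of }D\text{ with }q^{1/2}\le|b|<q^{-1/2}\text{ are }b=q^{1/2},\ \omega q^{1/2},\ \omega^2q^{1/2},\text{ of orders at most }3,2,2. \tag{3.7}
$$

## 4. Spectral flow

For $\kappa$ in the root lattice, define

$$
(T_\kappa N)(x)=q^{-\frac32\kappa^2}x^{-3\kappa}N(q^\kappa x),\qquad X_\kappa=T_\kappa-1 .
$$

Write $T_a,T_b$ for $\kappa=\varepsilon_1-\varepsilon_4$ and $\varepsilon_2-\varepsilon_3$. Thus $T_aD=q^{-3}a^{-6}D(qa,b)$. The factor $\Omega$ is fixed by both, so on $\Psi$ they act as plain shifts.

We call a function *periodic* if it is fixed by the flows. Neither $N$ nor $\Omega\Psi$ is periodic, but we now show that their first differences are.

### 4.1 The $SU(4)$ sum

We claim that

$$
X_\kappa X_{\kappa'}N=0\qquad\text{for all }\kappa,\kappa'. \tag{4.1}
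$$

Let $\mathcal G$ send a formal exponential $e^\lambda$ to $q^{-\lambda^2/6}x^\lambda$. It turns multiplication by $e^{-3\kappa}$ into $T_\kappa$. Equations (3.3) and (3.4) say that

$$
N=q^{-5/2}\,\mathcal G\left[\frac{e^{-3\rho}\,\bigl(\sum_w\epsilon(w)e^{w\rho}\bigr)\bigl(\sum_w\epsilon(w)e^{w\rho}\theta_w\bigr)}{\prod_{\alpha>0}(1-e^{-3\alpha})}\right],\qquad \theta_w=\sum_{\xi\in3P-w\rho}q^{\xi^2/6}e^\xi .
$$

The denominator is expanded in powers of the $e^{-3\alpha}$. All products make sense because $\theta_w$ has Gaussian decay.

The highest root $\alpha_0$ has $(\rho,\alpha_0)=3$. Pair $w$ with $ws_{\alpha_0}$. The two have the same $\theta_w$, so in each of the two Weyl sums every pair contains a factor $1-e^{-3w\alpha_0}$.

Let $\mathfrak m\subset\mathbb C[e^{\pm3\alpha}]$ be the ideal generated by the $1-e^{-3\alpha}$. Then $X_\kappa X_{\kappa'}N$ is a finite sum of terms whose numerators are a monomial, times some $\theta_w$, times an element of $\mathfrak m^4$.

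We next use an argument from the theory of Dahmen and Micchelli [20]. For a set $E$ of positive roots, put $\Pi_E=\prod_{\alpha\in E}(1-e^{-3\alpha})$. If the remaining positive roots span the weight space, then in type $A$ they generate the root lattice. In that case $\mathfrak m\Pi_E$ lies in the ideal generated by the $\Pi_{E\cup\{\alpha\}}$ with $\alpha\notin E$. There are six positive roots, and two cannot span. After four steps we find that $\mathfrak m^4$ lies in the ideal generated by those $\Pi_E$ whose complement does not span.

It remains to consider

$$
\mathcal G\Bigl[e^\gamma\theta_w\Big/\prod_{\alpha\notin E}(1-e^{-3\alpha})\Bigr],
$$

where all the roots in the denominator are orthogonal to some nonzero $v$ in the root lattice. The two Gaussians cancel in the direction $v$. Explicitly, the coefficient of $x^{\lambda+3v}$ is $q^{-(v,\gamma)}$ times that of $x^\lambda$. The series is therefore null, which proves (4.1).

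### 4.2 The $G_2$ sum

Unfold (3.2) to the whole weight lattice. The terms $j=1,2$ of $A_n(b)$ contribute equally, giving

$$
q^2\Psi=\sum_n f\,a^{m_0}\Bigl[\tfrac12\langle n_0\rangle^2(b^{m_0}-b^{-m_0})+\langle n_0\rangle\langle n_1\rangle(b^{m_1}-b^{-m_1})\Bigr].
$$

In the first term use $\langle n_0\rangle=-\frac12(\langle n_1\rangle\{n_2\}+\{n_1\}\langle n_2\rangle)$ and the symmetry $n\to(-n_0,-n_2,-n_1)$. This replaces $\langle n_0\rangle^2$ by $-\{n_2\}\langle n_0\rangle\langle n_1\rangle$. Since $m_0=m_1-3n_2$, everything is expressed through one function,

$$
H(y,W)=\sum_n\langle n_0\rangle\langle n_1\rangle f(n)\,y^{m_1}W^{n_2},
$$

which converges near $|y|=1$, $q^{1/2}\le|W|\le q^{-1/2}$. We get

$$
q^2\Psi=\Bigl[H(y,a^{-3})-\tfrac12\sum_\pm H(y,q^{\pm1/2}y^{-3})\Bigr]^{y=ab}_{y=a/b}. \tag{4.2}
$$

In each term, the shift of $a$ multiplies the summand of $H$ by $q^{m_0}$. The shift of $b$ multiplies it by $q^{\pm m_1}$ or $q^{\pm m_0}$.

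Let $\sigma=\langle n_0\rangle\langle n_1\rangle f$. The addition formulas for $\langle\,\rangle$ and $\{\,\}$ turn (3.1) into

$$
(q^{m_0}-1)\,\sigma=q^{m_0/2}\,\frac{\{n_1\}g(m_2)-\{n_2\}g(m_1)}{\langle n_2\rangle}, \tag{4.3}
$$

$$
(q^{m_1}-1)(q^{m_0}-1)\,\sigma=-\tfrac12q^{-m_2/2}\Bigl[g(m_2)\bigl(\{m_2\}+2\{n_2\}\bigr)-3g(n_2)\{n_2\}\Bigr]. \tag{4.4}
$$

Each term of (4.4) is an exponential times a function of a single linear form, so it gives a null series.

The same holds for $(q^{m_0}-1)^2\sigma$. To see this, write $q^{m_0}-1=q^{-3n_2}(q^{m_1}-1)+(q^{-3n_2}-1)$. The first part is covered by (4.4), and the second cancels the denominator in (4.3). Together with (4.1), this proves that **$X_aD$ is periodic in both $a$ and $b$.**

## 5. Residues

We now compare the poles of $X_aN$ and $X_a(\Omega\Psi)$ on the divisors $(ab)^3\in q^{\mathbb Z}$. Put

$$
a=sz,\qquad b=s/z,\qquad y=ab=s^2 .
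$$

Near a pole $y_0=s_0^2$, let $\delta=\log(y/y_0)$. Let $\zeta$ be any cube root of unity, and define

$$
\Xi(z)=q^{-2}(q)^4\,\vartheta(z^2)^2/\Theta(z)^2 .
$$

We will show that both functions have at most simple poles, with the same polar parts:

| $s_0$ | $3\delta\times$ polar part |
|---|---|
| $\zeta q^{-1/3}$ | $\Xi(z)/y_0$ |
| $\zeta\neq1$ | $\Xi(z)$ |
| $1$ | $-2\,\Xi(z)$ |

### 5.1 The $SU(4)$ sum

We need only the first two poles of $N$, at $y^3q^n=1$ with $n=2,3$. They come from the faces of chambers that have $\omega_2$ as an edge. Write

$$
\mu=\tfrac12(\mu_1\alpha_1+\mu_3\alpha_3)+t\omega_2,\qquad \xi=\tfrac12(r\alpha_1+r'\alpha_3)+e\,\omega_2,\qquad X^\mu=Z^{\mu_1}Z'^{\mu_3}Y^t .
$$

In the same coordinates, the vectors $w\rho$ with the two largest $\omega_2$-components are $(\pm1,\pm1,2)$ and $(\pm2,\pm2,1)$. The sign $\epsilon(w)$ is the product of the two signs in the first case, and minus that product in the second.

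The two lowest exponents in (3.4) are therefore $e=4,5$. For both, $\beta$ lies in the span of $\alpha_1,\alpha_3$, so $\mathfrak p(\beta)=1$. The integers $r,r'$ run over positive values congruent to $e$ mod 2, with sign $(-1)^e\left(\frac r3\right)\left(\frac{r'}3\right)$, where $\left(\frac r3\right)$ is the Legendre symbol.

The coefficient of $S$ is even in $\mu_1$ and in $\mu_3$. Summing the geometric series in $t$, $\mu_1$ and $\mu_3$, on the branch $(Yq^e)^{1/2}=1$, gives

$$
S\simeq(-1)^eq^{\frac{e^2}6-\frac{10}3}\,\frac{B_e(Z)B_e(Z')}{1-Yq^e},\qquad B_e(Z)=\sum_{\substack{r\in\mathbb Z\\ r\equiv e\ (2)}}\left(\frac r3\right)\frac{q^{r^2/12}}{1-q^{r/2}Z}. \tag{5.1}
$$

Now do the sum over $w$ in (3.3). If $w\rho$ has $\omega_2$-component $d$, the pole (5.1) lands at $n=e-d$. For $n=2$ only $(e,d)=(4,2)$ contributes, and for $n=3$ only $(4,1)$ and $(5,2)$. Define

$$
\beta_{e,l}(z)=z^lB_e(q^{-l/2}z^3)-z^{-l}B_e(q^{l/2}z^3).
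$$

Then at $s_0=\zeta q^{-n/6}$ we have $N\simeq R_n/(1-y^3q^n)$, with

$$
R_2=q^{-2/3}y_0^2\,\beta_{0,1}^2,\qquad R_3=-q^{-2/3}y_0\,\beta_{0,2}^2-q^{5/6}y_0^2\,\beta_{1,1}^2 .
$$

The functions $\beta_{e,l}$ are evaluated in the Appendix. The result is

$$
R_2=\Xi(z)/y_0,\qquad R_3=-(\zeta+\zeta^2)\,z^{-6}\,\Xi(q^{1/2}z).
$$

By (3.6), $N$ is regular for $n=-1,0$, so $T_aN$ is regular for $n=2,3$. Hence $X_aN\simeq R_n/3\delta$ there. The case $n=2$ is the first row of the table.

For $n=3$, use periodicity to replace $a$ by $qa$. This multiplies by $q^3a^6=z^6$, moves $s_0$ to $\zeta$, and makes $q^{1/2}z$ the new coordinate $z$. We obtain $-(\zeta+\zeta^2)\Xi(z)$, which gives the other two rows.

### 5.2 The $G_2$ sum

Introduce

$$
\mathsf e(Z)=\sum_{k\ne0}\frac{Z^k}{\langle k\rangle}=-Z\partial_Z\log\vartheta_4(Z),\qquad \wp(Z)=\sum_mg(m)\,(q^{1/2}Z)^m .
$$

The first obeys $\mathsf e(qZ)=\mathsf e(Z)+1$. It has poles $-1/\log(Z/Z_0)$ at $Z_0\in q^{1/2+\mathbb Z}$. The second is the Weierstrass function up to an additive constant, with poles $1/\log^2(Z/Z_0)$ at $Z_0\in q^{\mathbb Z}$.

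Let $h(y,W)$ be the sum with coefficients (4.3). Write $O(y)$ for any function of $y$ alone whose only poles are at $y\in q^{\mathbb Z}$ and have order at most two.

On the line $n=(-t,t,0)$, l'Hôpital's rule shows that (4.3) is linear in $t$, with coefficients rational in $q^t$. This line contributes $O(y)$.

Off the line, both terms of (4.3) factorize. Put $k=n_2\ne0$.

- In the second term, $k$ and $m_1$ are independent, and $q^{m_0/2}\{n_2\}=q^{m_1/2}(q^{-k}+q^{-2k})$.
- In the first term, $k\equiv m_2$ mod 2. Also $q^{m_0/2}\{n_1\}=q^{-k-m_2/2}+q^{-k/2}$ and $y^{m_1}W^k=s^{-m_2}(s^3W)^k$.

Imposing the parity condition by a sum over signs, we get

$$
h(y,W)=\tfrac12\sum_{\eta\in\{\pm1,\pm q^{1/2}\}}\wp(\eta s)\,\mathsf e(\eta s^3W)-2\wp(y)\,\mathsf e(W)+O(y). \tag{5.2}
$$

Let $\psi=\Psi(qa,b)-\Psi(a,b)$. By (4.2),

$$
q^2\psi=\bigl[h(y,a^{-3})-h(y,q^{1/2}y^{-3})+O(y)\bigr]^{y=ab}_{y=a/b}.
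$$

So the poles of $\psi$ lie on $(ab)^3\in q^{\mathbb Z}$, on $(a/b)^3\in q^{\mathbb Z}$, or at constant $a$. Apart from double poles at $ab\in q^{\mathbb Z}$, the terms of $q^2\psi$ that are singular on the first family are

$$
-\tfrac12\sum_\eta\wp(\eta z)\,\mathsf e(\eta s^{-3})-\tfrac12\sum_\eta\wp(\eta s)\,\mathsf e(\eta q^{1/2}s^{-3})+2\wp(s^2)\,\mathsf e(q^{1/2}s^{-6}).
$$

One $\eta$ contributes from each sum. Their singular part is

$$
\frac1{3\delta}\Bigl[-\wp(q^{1/2}s_0^3z)-\wp(s_0^3s)+2\wp(s^2)\Bigr]. \tag{5.3}
$$

If $s_0=1$, this is $(-4+2)/3\delta^3$ at leading order. Since $\vartheta(y)^2\simeq(q)^4\delta^2$, multiplying by $q^{-2}\Omega$ gives the last row of the table.

In the other two rows, $s_0^3\in q^{\mathbb Z}$ and $\wp(y_0^2)=\wp(y_0)$. The bracket in (5.3) becomes

$$
\wp(y_0)-\wp(q^{1/2}z)=(q)^4\,\frac{\vartheta_4(zy_0)\,\vartheta_4(z/y_0)}{\vartheta(y_0)^2\,\vartheta_4(z)^2},
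$$

by the standard product formula for a difference of Weierstrass functions. Hence

$$
3\delta\,\Omega\psi\simeq\Xi(z)\cdot\frac{\vartheta_4(zy_0)\vartheta_4(z/y_0)}{\vartheta_4(a)\vartheta_4(b)}\cdot\frac{\vartheta_4(z^3)^2}{\vartheta_4(a^3)\vartheta_4(b^3)} .
$$

For $s_0=\zeta$, both fractions equal 1. For $s_0=\zeta q^{-1/3}$, the relation $\vartheta_4(qz)=-q^{-1/2}z^{-1}\vartheta_4(z)$ gives $q^{-1}y_0^{-1}$ and $q$ respectively. This completes the table.

## 6. Proof of the identity

We use a simple count. A nonzero meromorphic function with

$$
E(qb)=q^3b^6E(b) \tag{6.1}
$$

has six more poles than zeros per period. If it is also odd and regular at $b=\pm1$, it vanishes at those two points. It then has **at least eight poles** per period.

By §5, $X_aD$ is regular on six of the nine classes, modulo $q^{\mathbb Z}$, of divisors $(ab)^3\in q^{\mathbb Z}$. Under $(a,b)\to(1/a,1/b)$ it goes to $(T_a^{-1}-1)D=-X_aD$, which accounts for the other three classes. Oddness in $b$ then gives regularity on $(a/b)^3\in q^{\mathbb Z}$.

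By (3.6) and §5.2, the only remaining poles of $X_aD$ are at constant $a$ or constant $b$. Fix a generic $a$. Then $X_aD$ is an odd solution of (6.1), and by (3.7) it has at most seven poles per period. It therefore vanishes. By symmetry, $X_bD=0$ as well.

So $D$ itself is periodic. Consider a divisor $a^ib^j=\text{const}$ with $ij\ne0$. It has a point with $|b|$ arbitrarily close to 1 and $|a|\notin q^{1/2+\mathbb Z}$, so one of its translates meets $\mathcal U$. Hence $D$ has no pole on it.

For generic $a$, then, $D$ is again an odd solution of (6.1) with at most seven poles per period. Thus $D=0$, which proves (2.5). $\blacksquare$

## 7. The third fugacity

The fixture displays only two of the three $SU(4)$ fugacities, so (2.5) alone does not fix the dependence on the third. We now show that the analytic properties of $N$ do fix it.

Let $\mathcal V$ be the space of meromorphic functions on the maximal torus that

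1. are Weyl antisymmetric and invariant under $x\to x^{-1}$;
2. satisfy (4.1);
3. have at most simple poles, lying on the divisors (3.6).

We have seen that $N$ satisfies 2 and 3, and 1 is clear from (2.4). **An element of $\mathcal V$ is determined by its restriction to $x=(a,b,b^{-1},a^{-1})$.**

To prove this, suppose $V\in\mathcal V$ has zero restriction. Each $X_\kappa V$ is periodic, and is additive in $\kappa$. A flow that fixes a divisor preserves regularity on it. So property 3 and periodicity imply:

- (a) If $(\kappa,\varepsilon_i+\varepsilon_j)=0$, then $X_\kappa V$ is regular on $(x_ix_j)^3\in q^{\mathbb Z}$.
- (b) If $(\kappa,\varepsilon_i)=0$, then $X_\kappa V$ can have a pole at constant $x_i$ only for $x_i^3\in q^{3/2+3\mathbb Z}$.

Write $x=(sz,\,s/z,\,z'/s,\,1/sz')$, and fix $s^3=q^{-n/2}$ with $|n|\le1$. By (a), the four roots $\kappa=\varepsilon_i-\varepsilon_j$ with $i\le2<j$ all give the same residue $r(z,z')$ of $X_\kappa V$ on this divisor.

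Choosing among these roots, (a) shows that $r$ has no poles at constant $zz'$ or $z/z'$. Similarly, (b) shows that its poles in $z$, at the nine points $(sz)^3\in q^{1/2+\mathbb Z}$, are simple. The only exceptions are three possible double poles when $n=0$.

As a function of $z$, $r$ is an odd solution of (6.1). It therefore has odd order at each of the four 2-torsion points. Three of these are not among the nine points, so they are zeros. For $n=0$, the fourth is one of the three exceptional points, so its pole is simple. By Riemann-Roch, the space of such functions has dimension at most $12-1-3-6=2$.

By property 1, $r$ is symmetric under $z\leftrightarrow z'$. By hypothesis it vanishes at $z=z'$. A nonzero quadratic form in two independent meromorphic functions factorizes, so it cannot vanish identically. Hence $r=0$.

It follows that no $X_\kappa V$ has poles on any $(x_ix_j)^3\in q^{\mathbb Z}$. By (b), $X_{\varepsilon_3-\varepsilon_4}V$ is then an odd solution of (6.1) in $z$ with at most six poles per period, so it vanishes. By Weyl symmetry, $V$ is periodic. Then $V$ itself obeys the restrictions in (a) and (b), and the same count gives $V=0$. $\blacksquare$

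The poles (3.6) are the ones associated with the extremal weights of the $\mathbf{20''}$, $\overline{\mathbf{20''}}$ and $\mathbf{50}$. If the numerator of the fully refined physical index lies in $\mathcal V$, then that index equals $\mathcal Z(x)$. We have not derived this hypothesis from field theory. The identity (2.5) does not depend on it.

## 8. Other twisted theories

The sum (2.4) makes sense for $\mathfrak{sl}_N$, with $3$ replaced by an integer $p\ge3$. The level is then $-N-p$, and the affine and $W_N$ central charges add up to

$$
c=(N-1)(N+2)-(p-2)N(N^2-1).
$$

For $(N,p)=(3,4)$ this gives level $-7$ and $c=-38$, the values for the rank-1 $SU(3)_{14}$ theory [8]. We conjecture that the sum is the Schur index of that theory, and that for $p=3$ it is the Schur index of the $\mathbb Z_3$-twisted reduction of the 5D $T_N$ theory [3]. We have treated only $(N,p)=(4,3)$. Even there our result concerns characters, and we have not exhibited the $W_4$ algebra inside the chiral algebra of [8].

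## Appendix: The rank-one sums

For every integer $j$, the substitution $r\to-r-6j$ shows that

$$
\sum_{r\equiv e\,(2)}\left(\frac r3\right)q^{r^2/12+jr/2}=0 .
$$

Applied to (5.1), this gives

$$
B_e(1/Z)=B_e(Z),\qquad B_{e+1}(Z)=q^{-3/4}Z^{\mp1}B_e(q^{\pm3/2}Z).
$$

Consequently,

$$
\beta_{1,1}(z)=q^{-3/4}z^{-3}\beta_{0,1}(q^{1/2}z),\qquad \beta_{0,2}=-q^{1/4}\beta_{1,1}.
$$

The same relations show that $\beta_{0,1}$ is an odd solution of (6.1). It has at most simple poles, at the nine points $z^3\in q^{1/2+\mathbb Z}$. Oddness forces zeros at $z=\pm1$ and $z=-q^{1/2}$, so $\beta_{0,1}$ is determined up to a constant.

Near $z=q^{-1/6}$, only the term $r=2$ is singular, and $\beta_{0,1}\simeq-q^{1/6}/(1-q^{1/2}z^3)$. This fixes the constant:

$$
\beta_{0,1}(z)=-q^{1/3}(q)^2\,\frac{\vartheta(z^2)}{\Theta(z)},\qquad \beta_{0,1}^2=q^{8/3}\,\Xi .
$$
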